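# A direct proof of the lattice-valued bi-parameter $T1$ theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hytönen, Martikainen and Vuorinen proved that bi-parameter singular integrals satisfying $T1$ conditions are bounded, and in uniform families $\mathcal R$-bounded, on $L^q(\mathbb R^n;L^p(\mathbb R^m;E))$ for every UMD function lattice $E$. We prove this directly from the kernel and testing conditions, on a single dyadic grid. We use no representation theorem, random grids or dyadic shifts, and we do not assume the scalar $T1$ theorem. Their place is taken by one elementary one-parameter inequality, valid for functions with values in any seminormed space.

## 1. Introduction

We give a new proof of the main theorem of [HMV], in its full $\mathcal R$-bounded form (Theorems 1.1 and 7.1 there).

**Theorem A.** *Let $E$ be a UMD function lattice, let $1<p,q<\infty$, and put $X=L^q(\mathbb R^n;L^p(\mathbb R^m;E))$. Let $\mathcal T$ be a family of bi-parameter singular integrals satisfying the $T1$ assumptions of [Ma], with Hölder exponents bounded below and all other constants bounded above. Then every $T\in\mathcal T$ extends boundedly to $X$, and*
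$$
\mathbb E\Big\|\sum_j\varepsilon_jT_jf_j\Big\|_X^2\lesssim \mathbb E\Big\|\sum_j\varepsilon_jf_j\Big\|_X^2
$$
*for all finite sequences $T_j\in\mathcal T$ and $f_j\in X$. Here the $\varepsilon_j$ are independent random signs.*

We deduce it from a scalar estimate. Write $\|f\|_w=(\int|f|^2w)^{1/2}$ and $[w]_{A_2}=\sup_Q\langle w\rangle_Q\langle w^{-1}\rangle_Q$, where $\langle\cdot\rangle_Q$ is the average over a cube $Q$.

**Theorem B.** *Let $T$ be as above. Let $w>0$ be a measurable function on $\mathbb R^{n+m}$ such that almost all slices $w(x_1,\cdot)$ and $w(\cdot,x_2)$ have $A_2$ constant at most $W$. Then, for dyadic step functions $f,g$,*
$$
|\langle Tf,g\rangle|\le C\|f\|_w\|g\|_{1/w},
$$
*where $C$ depends only on $n,m,W$ and the constants in the assumptions on $T$.*

### Previous proofs

The scalar bi-parameter $T1$ theorem is due to Journé [Jo]. Martikainen [Ma] proved it under the present assumptions by representing $T$ as an average, over random dyadic grids, of shifts, partial paraproducts and full paraproducts. The proof of Theorem A in [HMV] starts from that representation. It then uses operator-valued shifts, decoupling, and $\mathcal R$-bounds for paraproducts.

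The shortest previous route that I know combines weighted bounds with Rubio de Francia extrapolation [Ru, ALV, Ni]. The difficulty then lies in the weighted bound, which for Journé's operators is due to R. Fefferman [Fe]. Its later proofs go through representation theorems:

- Holmes, Petermichl and Wick [HPW] use [Ma] and estimate each class of model operators.
- Airta, Martikainen and Vuorinen [AMV] give a more efficient random-grid representation, which also permits rougher kernels.
- Di Plinio, Wick and Williams [DWW] work with smooth testing conditions. They replace random grids by a continuous wavelet representation and intrinsic square functions.

The dyadic approach has recently been extended to flag singular integrals [FLM].

### What is new

Theorems A and B are known. The contribution is a proof that needs neither a representation theorem nor a theory of shifts.

A telescoping identity on one grid splits $\langle Tf,g\rangle$ into sixteen sums. Four are full paraproducts and are controlled directly by the $T1$ hypothesis. The other twelve contain everything that previously produced shifts and partial paraproducts of all complexities. We bound these twelve by a single argument, based on Lemma 2.

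That lemma holds for an arbitrary seminorm, so the whole second variable can be placed inside the seminorm. As a result, no good cubes or complexity parameters occur. We also never estimate $T$ between Haar functions of different sizes.

The other ingredients are borrowed. The telescoping identity is that of Figiel [Fi] and Beylkin–Coifman–Rokhlin [BCR]. It is used on one grid, in one parameter, in [AY], and with random grids in [GH, AMV]. Treating one variable as vector-valued goes back to [Jo], and thin boundary layers are a familiar substitute for smoothness of Haar functions. Our use of $H^1$–BMO duality for paraproducts follows [HPW, HMV]. Section 6 is Rubio de Francia's iteration argument.

## 2. Setting

### Notation

We use the $\ell^\infty$ norm on $\mathbb R^d$. Let $\mathcal D_k$ be the standard half-open dyadic cubes of side $2^{-k}$. A cube $Q$ has centre $c_Q$ and side $\ell(Q)$. For integers $R$, put $B_R=[-2^R,2^R)^d$.

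A *step function* is a finite linear combination of indicators of dyadic cubes. For dyadic $Q$, a *$Q$-atom* is a step function $a$ with $|a|\le 1_Q$ and $\int a=0$. A *Haar polynomial* is a finite linear combination of atoms, or equivalently of cancellative Haar functions. A *product Haar polynomial* is a finite sum of tensor products of Haar polynomials on $\mathbb R^n$ and $\mathbb R^m$.

For $x\in Q\in\mathcal D_k$ put
$$
e_k^x=\frac{1_Q}{|Q|},\qquad h_k^x=e_{k+1}^x-e_k^x,\qquad P_k\phi(x)=\langle\phi\rangle_Q,\qquad D_k=P_{k+1}-P_k.
$$
If $\phi,\psi$ are step functions and $\phi$ is constant on the cubes of $\mathcal D_{k+1}$, then
$$
\phi=\int\phi(y)\,e_{k+1}^y\,dy,\qquad D_k\psi=\int D_k\psi(x)\,h_k^x\,dx. \tag{1}
$$
These integrals are finite sums, so they can be taken out of any bilinear form.

A superscript $1$ or $2$ on an operator indicates that it acts in $x_1\in\mathbb R^n$ or $x_2\in\mathbb R^m$. Let $M$ be the Hardy–Littlewood maximal operator over all cubes, and let $\mathcal M=M^1M^2$. The usual Haar square functions are
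$$
S\phi=\Big(\sum_kP_k|D_k\phi|^2\Big)^{1/2},\qquad \mathbf Sb=\Big(\sum_{k,l}P_k^1P_l^2|D_k^1D_l^2b|^2\Big)^{1/2}.
$$
Note that $\sum_k|D_k\phi|^2\le 2^d(S\phi)^2$.

### The assumptions on $T$

We only need $\langle Tf,g\rangle$ as a bilinear form on step functions. Write
$$
\Lambda[f_1,g_1;f_2,g_2]=\langle T(f_1\otimes f_2),g_1\otimes g_2\rangle .
$$
Interchanging the functions in one or both pairs gives the three *adjoints* $T_1,T_1^*,T^*$.

Call a pair $(\phi,\psi)$ *disjoint* if $\phi\psi=0$. Call it *local on $Q$* if $\phi=1_Q$ and $\psi$ is either $1_Q$ or a $Q$-atom, with $Q$ dyadic.

Let $\Delta_i$ denote the difference of the values of a kernel at $x_i'$ and $x_i$, where $|x_i-x_i'|\le|x_i-y_i|/2$. Let $\Delta_i^0$ be the identity. With $d_1=n$ and $d_2=m$, put
$$
\kappa_i(\alpha)=\frac{|x_i-x_i'|^{\alpha\delta}}{|x_i-y_i|^{d_i+\alpha\delta}},\qquad \alpha\in\{0,1\}.
$$
The assumptions of [Ma, §2] include the following, for $T$ and each of its adjoints, with fixed $\delta>0$ and $C_0$.

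**(H1) Full kernel.** If both pairs are disjoint, then
$$
\Lambda[f_1,g_1;f_2,g_2]=\iint K(x,y)(f_1\otimes f_2)(y)(g_1\otimes g_2)(x)\,dx\,dy,
$$
where $|\Delta_1^\alpha\Delta_2^\beta K|\le C_0\kappa_1(\alpha)\kappa_2(\beta)$ for $\alpha,\beta\in\{0,1\}$.

**(H2) Partial kernels.** If the first pair is disjoint and the second is local on $J$, then
$$
\Lambda[f_1,g_1;f_2,g_2]=\iint K_{f_2,g_2}(x_1,y_1)f_1(y_1)g_1(x_1)\,dx_1\,dy_1,
$$
where $|\Delta_1^\alpha K_{f_2,g_2}|\le C_0|J|\kappa_1(\alpha)$ for $\alpha\in\{0,1\}$. The same holds with the parameters interchanged.

**(H3) Weak boundedness and diagonal BMO.** If the pairs are local on $I$ and $J$, and at most one contains an atom, then $|\Lambda[f_1,g_1;f_2,g_2]|\le C_0|I||J|$.

**(H4) $T1$ is in product BMO.** For every product Haar polynomial $b$,
$$
|\langle T1,b\rangle|\le C_0\|\mathbf Sb\|_{L^1}.
$$

As in [Ma, §4], the kernel formulas apply also to disjoint cubes whose boundaries touch. The pairing $\langle T1,b\rangle=\lim_{R\to\infty}\langle T1_{B_R},b\rangle$ is the usual one, and Lemma 1 shows that the limit exists. Condition (H4) is the definition of product BMO used in [Ma]. Section 7 derives it from the Carleson formulation.

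### Classical results used

We use four standard facts. None concerns singular integrals.

**(F1) One-parameter $A_2$ theory** [Gr, Ch. 7; Wi]. If $[w]_{A_2}\le W$ on $\mathbb R^d$, then
$$
\|M\phi\|_w+\|S\phi\|_w\lesssim\|\phi\|_w .
$$
Also, for some $r>1$, we have $\langle w^r\rangle_Q^{1/r}\lesssim\langle w\rangle_Q$ for all cubes $Q$. The constants and $r$ depend only on $d$ and $W$.

**(F2) One-parameter dyadic $H^1$–BMO duality** [Ga]. Let $L$ be a linear functional on Haar polynomials with $|L(a)|\le|Q|$ for every dyadic $Q$ and every $Q$-atom $a$. Then $|L(b)|\lesssim\|Sb\|_{L^1}$.

To recognise the usual formulation, test $L$ on $\frac12(\sigma-\langle\sigma\rangle_Q)1_Q$ with $|\sigma|\le1$. This shows that the Haar series of $L$, restricted to any finite interval of scales, has dyadic mean oscillation at most $2$.

**(F3) The lattice maximal theorem** [Bo, Ru; see also GMT]. If $Y$ is a UMD function lattice over $\Omega$ and $1<s<\infty$, then $M$, applied for each fixed $\omega\in\Omega$, is bounded on $L^s(\mathbb R^d;Y)$.

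**(F4) The Khintchine–Maurey inequality** [HNVW, Theorem 7.2.13]. In a UMD function lattice $Y$,
$$
\Big(\mathbb E\Big\|\sum_j\varepsilon_jy_j\Big\|_Y^2\Big)^{1/2}\sim\Big\|\Big(\sum_j|y_j|^2\Big)^{1/2}\Big\|_Y .
$$

## 3. The kernel at one pair of scales

For $z\in\mathbb R^d$ put $\rho_k(z)=2^{kd}(1+2^k|z|)^{-d-\delta}$. Define
$$
\theta_{kl}(x,y)=\Lambda\big[e_{k+1}^{y_1},h_k^{x_1};\,e_{l+1}^{y_2},h_l^{x_2}\big].
$$

**Lemma 1.** *The following hold for $T$ and each adjoint, and also with the parameters interchanged.*

*(a) For dyadic cubes with $|I|=|I'|$ and $|J|=|J'|$, we have $|\Lambda[1_I,1_{I'};1_J,1_{J'}]|\lesssim|I||J|$.*

*(b) $|\theta_{kl}(x,y)|\lesssim\rho_k(x_1-y_1)\rho_l(x_2-y_2)$.*

*(c) For fixed $k,x_1,y_1$ and every Haar polynomial $b$ on $\mathbb R^m$,*
$$
\Big|\sum_l\iint\theta_{kl}(x,y)D_lb(x_2)\,dx_2\,dy_2\Big|\lesssim\rho_k(x_1-y_1)\|Sb\|_{L^1}.
$$

*(d) For every product Haar polynomial $b$,*
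$$
\sum_{k,l}\iint\theta_{kl}(x,y)D_k^1D_l^2b(x)\,dx\,dy=\langle T1,b\rangle .
$$

*Proof.* Assign a *cost* to three kinds of pairs $(\phi,\psi)$ on $\mathbb R^d$.

- A local pair on $Q$ costs $|Q|$.
- A disjoint pair costs $\iint|\phi(y)\psi(x)|\,|x-y|^{-d}\,dx\,dy$.
- A *far* pair, meaning that $\psi$ is a $Q$-atom and $\phi=0$ on $3Q$, may instead be charged $|Q|\,\ell(Q)^\delta\int|\phi(y)|\,|y-c_Q|^{-d-\delta}\,dy$.

Conditions (H1)–(H3) give
$$
|\Lambda[f_1,g_1;f_2,g_2]|\le C_0\operatorname{cost}(f_1,g_1)\operatorname{cost}(f_2,g_2), \tag{2}
$$
unless both pairs are local and contain atoms. Indeed, in each parameter with a far pair, the mean zero of the atom lets us subtract the value of the kernel at $x_i=c_Q$. Then we take absolute values.

By linearity, (2) extends to linear combinations of pairs, with costs added according to the moduli of the coefficients. We compute three costs, using
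$$
\int_Q\int_{3Q\setminus Q}\frac{dy\,dx}{|x-y|^d}\lesssim\int_Q\log\frac{2\ell(Q)}{\operatorname{dist}(x,\partial Q)}\,dx\lesssim|Q| .
$$

(i) If $|Q|=|Q'|$, the pair $(1_Q,1_{Q'})$ is local or disjoint, and costs $\lesssim|Q|$.

(ii) The pair $(e_{k+1}^y,h_k^x)$ costs $\lesssim\rho_k(x-y)$. To see this, let $x\in Q\in\mathcal D_k$, so that $2^{-d}|Q|h_k^x$ is a $Q$-atom. If $y\notin3Q$, we have a multiple of a far pair, of cost
$$
\lesssim2^{-k\delta}|x-y|^{-d-\delta}\lesssim\rho_k(x-y).
$$
If $y\in3Q$, we have a combination of $2^d$ pairs as in (i), with coefficients $O(|Q|^{-2})$. It costs $\lesssim|Q|^{-1}\lesssim\rho_k(x-y)$.

(iii) If $a$ is a $Q$-atom and $B_R\supset3Q$, then $(1_{B_R},a)$ costs $\lesssim|Q|$. Here we split $B_R$ into $Q$, $3Q\setminus Q$ and $B_R\setminus3Q$, obtaining a local, a disjoint and a far pair.

Only (iii) uses a local pair containing an atom. Thus (a) follows from (i) in both parameters, and (b) from (ii) in both parameters.

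By (1), (b) and dominated convergence, the finite sum in (c) equals
$$
L(b):=\lim_{R\to\infty}\Lambda\big[e_{k+1}^{y_1},h_k^{x_1};1_{B_R},b\big].
$$
The same computation in both parameters gives (d). Finally, (ii) and (iii) give $|L(a)|\lesssim\rho_k(x_1-y_1)|Q|$ for every $Q$-atom $a$. So (c) follows from (F2). ∎

## 4. The one-parameter inequality

Let $F$ be a step function on $\mathbb R^d$ with values in a vector space $Z$ carrying a seminorm $|\cdot|_Z$. Put $\bar P_k=\frac12(P_k+P_{k+1})$ and
$$
\nabla_kF(x,y)=\bar P_kF(y)-P_kF(x),
$$
$$
GF(x)=\Big(\sum_k\Big[\int\rho_k(x-y)\,|\nabla_kF(x,y)|_Z\,dy\Big]^2\Big)^{1/2}.
$$

**Lemma 2.** *If $[w]_{A_2}\le W$, then*
$$
\|GF\|_w^2\lesssim\sum_i\big\|\,|D_iF|_Z\big\|_w^2 .
$$
*The constant depends only on $d,\delta,W$, and not on the seminorm.*

*Proof.* Put $a_i=|D_iF|_Z$. For $x\in Q\in\mathcal D_{i+1}$ put $t_i(x)=2^i\operatorname{dist}(x,\partial Q)\le1$. Take $r$ from (F1), let $r'=r/(r-1)$, and set $\eta=\min(\delta/2,1/(4r'))$.

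Since $P_iF\to0$ as $i\to-\infty$,
$$
\nabla_kF(x,y)=\tfrac12D_kF(y)+\sum_{i<k}\big(D_iF(y)-D_iF(x)\big).
$$
The $i$th difference has seminorm at most $a_i(x)+a_i(y)$. It vanishes when $x$ and $y$ lie in the same cube of $\mathcal D_{i+1}$. Otherwise $|x-y|\ge2^{-i}t_i(x)$, and hence
$$
\rho_k(x-y)\le\big(2^{k-i}t_i(x)\big)^{-\eta}\,\frac{2^{kd}}{(1+2^k|x-y|)^{d+\delta/2}} .
$$
Convolution with the last fraction, or with $\rho_k$, is dominated by a constant times $M$. Therefore, for almost every $x$,
$$
\int\rho_k(x-y)|\nabla_kF(x,y)|_Z\,dy\lesssim\sum_{i\le k}2^{-(k-i)\eta}\,t_i(x)^{-\eta}Ma_i(x).
$$
Young's inequality on $\ell^2(\mathbb Z)$ gives
$$
(GF)^2\lesssim\sum_it_i^{-2\eta}(Ma_i)^2. \tag{3}
$$

It remains to remove the factor $t_i^{-2\eta}$. Fix $Q\in\mathcal D_{i+1}$. Since $2\eta r'\le\frac12$, Hölder's inequality and the reverse Hölder inequality give
$$
\int_Qt_i^{-2\eta}w\le|Q|\,\langle t_i^{-1/2}\rangle_Q^{1/r'}\langle w^r\rangle_Q^{1/r}\lesssim\int_Qw .
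$$

Moreover, $\sup_QMa_i\le3^d\inf_QMa_i$. Indeed, let $Q'$ be any cube meeting $Q$. If $\ell(Q')\ge\ell(Q)$, then $Q\subset3Q'$ and $\langle a_i\rangle_{Q'}\le3^d\langle a_i\rangle_{3Q'}$. Otherwise $Q'\subset3Q$, and
$$
\langle a_i\rangle_{Q'}\le\max_{3Q}a_i\le3^d\langle a_i\rangle_{3Q},
$$
because $a_i$ is constant on the cubes of $\mathcal D_{i+1}$.

Summing over $Q$ and using (F1), we get
$$
\int t_i^{-2\eta}(Ma_i)^2w\lesssim\int(Ma_i)^2w\lesssim\int a_i^2w .
$$
Together with (3), this proves the lemma. ∎

For scalar step functions define the sublinear operator $\mathcal N\phi=M\phi+S\phi+G\phi$. By Lemma 2 and (F1),
$$
\|\mathcal N\phi\|_w\lesssim\|\phi\|_w . \tag{4}
$$

## 5. Proof of Theorem B

### Step 1. Telescoping

For any bilinear form $\beta$ on step functions,
$$
\beta(P_{k+1}\phi,P_{k+1}\psi)-\beta(P_k\phi,P_k\psi)=\beta(\bar P_k\phi,D_k\psi)+\beta(D_k\phi,\bar P_k\psi). \tag{5}
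$$
Apply this to $\langle Tf,g\rangle$ in both parameters, and sum over $-N\le k,l<N$.

The left side telescopes to four terms $\pm\langle TP_s^1P_t^2f,P_s^1P_t^2g\rangle$ with $s,t\in\{-N,N\}$. For large $N$, the term with $s=t=N$ is $\langle Tf,g\rangle$.

The other three terms tend to zero. To see this, write $f$ and $g$ as combinations of indicators $1_{I\times J}$, with all cubes of one fixed generation. For large $N$,
$$
P_N1_I=1_I,\qquad P_{-N}1_I=2^{-Nn}|I|\,1_{I^*},
$$
where $I^*$ is dyadic and $|I^*|=2^{Nn}$. The analogous formulas hold for $J$. By Lemma 1(a), the three terms are $O(2^{-Nn}+2^{-Nm})$.

On the right side of (5), formula (1) gives
$$
\beta(\bar P_k\phi,D_k\psi)=\iint\beta(e_{k+1}^y,h_k^x)\,\big[\nabla_k\phi(x,y)+P_k\phi(x)\big]\,D_k\psi(x)\,dx\,dy .
$$
The second term of (5) has the same form, with $\beta$ transposed and $\phi,\psi$ interchanged. Consequently $\langle Tf,g\rangle$ is the limit, as $N\to\infty$, of the total of sixteen sums
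$$
\Sigma=\sum_{-N\le k,l<N}\iint\theta_{kl}(x,y)\,\big(U_k^1\widetilde U_l^2f\big)\big(V_k^1\widetilde V_l^2g\big)\,dx\,dy .
$$
Here $\theta_{kl}$ belongs to $T$ or one of its adjoints, and
$$
(U,V),\ (\widetilde U,\widetilde V)\in\{(\nabla,D),\ (D,\nabla),\ (P,D),\ (D,P)\}.
$$
In parameter $i$, the operators $P$ and $D$ are evaluated at $x_i$, and $\nabla$ at $(x_i,y_i)$.

Each parameter carries a $D$, so the product of the two brackets is bounded and compactly supported in $x$. By Lemma 1(b), all the integrals converge absolutely. It suffices to prove $|\Sigma|\lesssim\|f\|_w\|g\|_{1/w}$ uniformly in $N$.

### Step 2. The twelve sums containing $\nabla$

We may interchange the parameters, and we may interchange $(f,w)$ with $(g,1/w)$. So assume $(U,V)=(\nabla,D)$.

Fix $k,x_1,y_1$ and consider the following step functions on $\mathbb R^m$:
$$
\phi=\nabla_k^1f(x_1,y_1;\cdot),\qquad\psi=D_k^1g(x_1,\cdot).
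$$
We claim that
$$
\Big|\sum_{-N\le l<N}\iint\theta_{kl}\,(\widetilde U_l\phi)(\widetilde V_l\psi)\,dx_2\,dy_2\Big|\lesssim\rho_k(x_1-y_1)\int\mathcal N\phi\;\mathcal N\psi\,dx_2 . \tag{6}
$$
If $(\widetilde U,\widetilde V)=(\nabla,D)$, then Lemma 1(b) and Cauchy–Schwarz in $l$ give this with integrand $G\phi\,S\psi$. If $(\widetilde U,\widetilde V)=(P,D)$, apply Lemma 1(c) to
$$
b=\sum_{-N\le l<N}P_l\phi\,D_l\psi .
$$
Its martingale differences are the displayed summands, and $Sb\le M\phi\,S\psi$. The remaining two cases follow by interchanging $\phi$ and $\psi$.

Let $Z$ be the space of step functions on $\mathbb R^m$. It has a countable spanning set, so by (4),
$$
|\phi|_{x_2}:=\mathcal N\phi(x_2)
$$
is a finite seminorm on $Z$ for almost every $x_2$. Regard $f$ and $g$ as $Z$-valued step functions of $x_1$, and let $G_{x_2}$ be the operator $G$ formed with this seminorm.

Integrate (6) in $x_1,y_1$, sum over $k$, and apply Cauchy–Schwarz in $k$. This gives
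$$
|\Sigma|\lesssim\iint G_{x_2}f(x_1)\Big(\sum_k|D_kg(x_1)|_{x_2}^2\Big)^{1/2}dx_1\,dx_2 .
$$
Now apply Cauchy–Schwarz with the weights $w$ and $1/w$. Then apply Lemma 2, for almost every fixed $x_2$, with the weight $w(\cdot,x_2)$. We obtain
$$
\begin{aligned}
|\Sigma|^2&\lesssim\Big(\sum_k\|\mathcal N^2D_k^1f\|_w^2\Big)\Big(\sum_k\|\mathcal N^2D_k^1g\|_{1/w}^2\Big)\\
&\lesssim\Big(\sum_k\|D_k^1f\|_w^2\Big)\Big(\sum_k\|D_k^1g\|_{1/w}^2\Big)\lesssim\|f\|_w^2\,\|g\|_{1/w}^2 .
\end{aligned}
$$
Here $\mathcal N^2$ is $\mathcal N$ acting in $x_2$. The last two inequalities are (4) in $x_2$ and (F1) in $x_1$.

### Step 3. The four sums without $\nabla$

Now $b_{kl}=(U_k^1\widetilde U_l^2f)(V_k^1\widetilde V_l^2g)$ depends only on $x$. In each parameter it is the product of an average and a martingale difference. Hence $b=\sum_{-N\le k,l<N}b_{kl}$ is a product Haar polynomial whose double martingale differences are the $b_{kl}$. Lemma 1(d) and (H4) give
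$$
|\Sigma|\le C_0\|\mathbf Sb\|_{L^1}.
$$

Let $I\in\mathcal D_k$ and $J\in\mathcal D_l$. Each factor of $b_{kl}$ is constant on the products of children of $I$ and $J$. Its maximum modulus on $I\times J$ is therefore at most $2^{n+m}$ times its mean modulus there. Dropping an operator $P$ can only increase this mean, and the mean is dominated by $\mathcal M$ at every point of $I\times J$.

Up to interchanging $f$ and $g$, there are thus two possibilities:
$$
b_{kl}=P_k^1P_l^2f\cdot D_k^1D_l^2g,\qquad \mathbf Sb\lesssim\mathcal Mf\,\Big(\sum_{k,l}(\mathcal MD_k^1D_l^2g)^2\Big)^{1/2},
$$
or
$$
b_{kl}=P_k^1D_l^2f\cdot D_k^1P_l^2g,\qquad \mathbf Sb\lesssim\Big(\sum_l(\mathcal MD_l^2f)^2\Big)^{1/2}\Big(\sum_k(\mathcal MD_k^1g)^2\Big)^{1/2}.
$$
In both cases, Cauchy–Schwarz and (F1), applied one variable at a time, give $\|\mathbf Sb\|_{L^1}\lesssim\|f\|_w\|g\|_{1/w}$. This proves Theorem B. ∎

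## 6. Proof of Theorem A

Decreasing $\delta$ weakens (H1) and (H2). So all $T\in\mathcal T$ satisfy the assumptions with the same $\delta$ and $C_0$.

Let $(\Omega,\mu)$ be the measure space underlying $E$. Since $E$ is UMD, it is reflexive, and $E^*$ is a UMD function lattice over $\Omega$ under the integral pairing. Thus $X$ and $X^*=L^{q'}(\mathbb R^n;L^{p'}(\mathbb R^m;E^*))$ are UMD function lattices over $\mathbb R^{n+m}\times\Omega$.

By (F3) with $Y=E$ and with $Y=L^p(\mathbb R^m;E)$, the operators $M^2$ and $M^1$ are bounded on $X$. The same argument applies to $X^*$. Let $B$ bound the norm of $\mathcal M$ on both spaces.

Take finitely many $T_j\in\mathcal T$, $E$-valued step functions $f_j$, and $E^*$-valued step functions $g_j$. Put
$$
u_0=\Big(\sum_j|f_j|^2\Big)^{1/2},\qquad u=\sum_{s\ge0}(2B)^{-s}\mathcal M^su_0,
$$
where $\mathcal M^s$ is the $s$th iterate. Then
$$
u_0\le u,\qquad\|u\|_X\le2\|u_0\|_X,\qquad M^iu\le\mathcal Mu\le2Bu\quad\text{a.e.},\quad i=1,2.
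$$
Define $v_0,v\in X^*$ from the $g_j$ in the same way.

Fix $\omega$ outside a null set, and suppose that neither $u_0(\cdot,\omega)$ nor $v_0(\cdot,\omega)$ vanishes identically. Then $u(\cdot,\omega)$ and $v(\cdot,\omega)$ are positive and finite almost everywhere. On almost every slice in either variable, every cube $Q$ satisfies
$$
\Big\langle\frac vu\Big\rangle_Q\Big\langle\frac uv\Big\rangle_Q\le\frac{\langle v\rangle_Q}{\operatorname{ess\,inf}_Qu}\cdot\frac{\langle u\rangle_Q}{\operatorname{ess\,inf}_Qv}\le4B^2 .
$$
Theorem B with $w=v/u$, followed by Cauchy–Schwarz in $j$, gives
$$
\sum_j|\langle T_jf_j(\cdot,\omega),g_j(\cdot,\omega)\rangle|\lesssim\Big(\int u_0^2\,\frac vu\,dx\Big)^{1/2}\Big(\int v_0^2\,\frac uv\,dx\Big)^{1/2}\le\int uv\,dx .
$$
If $u_0(\cdot,\omega)$ or $v_0(\cdot,\omega)$ vanishes identically, the left side is zero. Integrating over $\Omega$, we obtain
$$
\sum_j|\langle T_jf_j,g_j\rangle|\lesssim\|u\|_X\|v\|_{X^*}\le4\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_X\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_{X^*}. \tag{7}
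$$

Step functions are dense in $X$ and $X^*$, and $X$ is reflexive. So (7) with one term shows that each $T\in\mathcal T$ extends uniquely to a bounded operator on $X$. By continuity, (7) holds for all $f_j\in X$ and $g_j\in X^*$.

Finally, put $\Phi=(\sum_j|T_jf_j|^2)^{1/2}$. Choose $0\le\gamma\in X^*$ of norm one with $\langle\Phi,\gamma\rangle=\|\Phi\|_X$. Apply (7) with $g_j=\gamma\,\overline{T_jf_j}/\Phi$, taken to be zero where $\Phi=0$. This gives
$$
\Big\|\Big(\sum_j|T_jf_j|^2\Big)^{1/2}\Big\|_X\lesssim\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_X .
$$
By (F4), this is the asserted $\mathcal R$-bound. ∎

## 7. Two remarks on conventions

**The extension.** No a priori boundedness of $T$ was used. Theorem B with $w=1$ yields the scalar operator $T$ on $L^2$. If $f$ is bounded and compactly supported, then $P_k^1P_k^2f\to f$ in both $L^2$ and $L^q(L^p)$. Hence our operator on $X$ sends $f\otimes e$ to $Tf\otimes e$ for every $e\in E$. This is the extension considered in [HMV].

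**Product BMO.** In [HMV], product BMO is described by the Carleson condition $\sum_{R\subset O}|\lambda_R|^2\lesssim|O|$. Here the $\lambda_R$ are the product Haar coefficients, and $O$ ranges over unions of dyadic rectangles. For completeness, we recall the standard proof that this implies (H4).

Let $b$ be a product Haar polynomial with coefficients $b_R$, and put $O_j=\{\mathbf Sb>2^j\}$. Each $R$ with $b_R\ne0$ belongs to one of the families
$$
\mathcal F_j=\{R:\ |R\cap O_j|>|R|/2\ge|R\cap O_{j+1}|\}.
$$
The union $\widetilde O_j$ of $\mathcal F_j$ lies in $\{\mathcal M1_{O_j}>1/2\}$, so $|\widetilde O_j|\lesssim|O_j|$. Therefore
$$
\sum_{R\in\mathcal F_j}|\lambda_R|^2\lesssim|O_j|,\qquad \sum_{R\in\mathcal F_j}|b_R|^2\le2\int_{\widetilde O_j\setminus O_{j+1}}(\mathbf Sb)^2\lesssim4^j|O_j| .
$$
By Cauchy–Schwarz, $\sum_R|\lambda_Rb_R|\lesssim\sum_j2^j|O_j|\lesssim\|\mathbf Sb\|_{L^1}$.
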